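\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lag}{\mathcal{L}}
\newcommand{\md}{\mathcal{M}}
\newcommand{\Slag}{S_\lag}
\newcommand{\Psih}{\Psi_h}
\newcommand{\ombar}{\overline{\omega}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\title[Spreading of Lagrangian regularity]{A short proof that Lagrangian
regularity spreads on rational invariant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
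Let $P$ be a semiclassical pseudodifferential operator with real,
completely integrable principal symbol and zero subprincipal symbol. Wunsch
proved that, on a nondegenerate rational invariant torus, Lagrangian
regularity of a quasimode of $P$ passes from a hollow tube of orbits to the
orbits it encloses. We give a short proof. Conjugation by the exponential
of a transverse angle turns $P$ into $P+ihG$, where $G$ is a test operator
for Lagrangian regularity that almost commutes with $P$. The required
estimate is then the Pythagorean theorem.
\end{abstract}

\maketitle

\section{Introduction}

The semiclassical wavefront set of a quasimode is a union of
bicharacteristics. Wunsch \cite{W1} showed that the same is true of the set
where a quasimode fails to have Lagrangian regularity along an invariant
Lagrangian $\lag$ (Theorem~A below). His main result is that, when $\lag$
is a nondegenerate torus of closed orbits in an integrable system,
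regularity also moves across the orbits: it fills the inside of any small
hollow tube on which it holds (Theorem~B). We prove both theorems in every
dimension and at every order $k$, under the original assumption
$Pu=O(h^{k+1})$.

\begin{example}
The mechanism can be seen on $S^1_x\times S^1_y$, with
$P=h^2(D_x^2+D_y^2)-1$. Suppose that $u=O(1)$ and $Pu=O(h^2)$ in $L^2$. Let
$\psi(x)$ be a cutoff supported in an interval, and suppose that $D_xu$ is
bounded in $L^2$ on $\supp\psi'$. The function $z=e^x\psi u$ satisfies
\[
(P+2ih^2D_x)z=e^x\psi Pu+e^x[P,\psi]u+h^2z=O(h^2).
\]
Since $P$ and $D_x$ are self-adjoint and commute, the squared norm of the
left side is $\norm{Pz}^2+4h^4\norm{D_xz}^2$. Hence $D_xz=O(1)$, and $D_xu$
is bounded wherever $\psi=1$.
\end{example}

The general proof, in \S\ref{sec:proof}, is this computation with $x$
replaced by an angle transverse to the flow. Order $k$ is obtained by
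applying it to the derivatives of $u$ of order $k-1$.

We know of two earlier proofs of Theorem~B. The one in \cite{W1}, which
builds on Burq--Zworski \cite{BZ} and Burq--Hassell--Wunsch \cite{BHW}, is
a positive commutator argument. At order $k$ its commutant is a product of
$2k-1$ operators characteristic on $\lag$. The commutator is written as a
square plus products of such operators, and the error terms are then
reordered and absorbed. The second proof, by Vasy and Wunsch (see \cite{VW}
and its erratum), goes through a second microlocal calculus and a
propagation theorem in that calculus. The present argument uses one
identity between principal symbols, the same for all $k$, and leaves no
term to absorb. It needs no Fourier integral operators, even for
Theorem~A.

Several ingredients are borrowed. From \cite{W1} we take the transverse
angles, their derivatives along the flow, and the idea of testing with
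operators that commute with $P$ to third order.
Proposition~\ref{prop:generators} and Lemma~\ref{lem:nondeg} are versions
of statements in that paper, and are proved again here. Conjugating by an
exponential and expanding a square is Carleman's method. Our weights are
analogues, with the large parameter set equal to one, of the limiting
Carleman weights of Kenig--Sj\"ostrand--Uhlmann \cite{KSU}. For constant
coefficients the resulting estimate goes back to H\"ormander's inequality
$\norm{(\partial_jp)(D)z}\le C\norm{p(D)z}$ for $z$ supported in a fixed
bounded set \cite{H}; see also Tr\`eves \cite{T}.

\section{Lagrangian regularity}

Let $\Psih$ be the algebra of properly supported semiclassical
pseudodifferential operators on half-densities on an $n$-manifold $M$. We
use the standard calculus \cite[Chapters 4, 9, 14]{Z}, with the convention
$\sigma(ih^{-1}[A,B])=H_{\sigma(A)}\sigma(B)$. Throughout, $u=u_h$ is
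bounded in $L^2$ as $h\downarrow0$, continuously or along a sequence. Every
other family is obtained from $u$ by applying operators in $h^{-N}\Psih$,
so $O(h^\infty)$ remainders are harmless.

We say that $w=O(h^s)$ \emph{at} $q\in T^*M$ if $\norm{Bw}=O(h^s)$ for
every $B\in\Psih$ microsupported in some fixed neighborhood of $q$. We say
that $w=O(h^s)$ \emph{on} a set if this holds at each of its points. The
condition is open in $q$ and is preserved by $\Psih$. By a partition of
unity, if $B$ has compact microsupport and either $w$ or $Bw$ is $O(h^s)$
on $\WF'B$, then $\norm{Bw}=O(h^s)$.

Apart from the calculus, the only analytic result we quote is the usual
propagation of singularities \cite[Theorem~E.47]{DZ}:
\begin{quote}
(PS)\quad Let $P\in\Psih$ have real principal symbol $p$, and let $Pw=O(h)$
on a compact arc of an integral curve of $H_p$. If $w=O(1)$ at one point of
the arc, then $w=O(1)$ on the whole arc.
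\end{quote}

Fix a Lagrangian submanifold $\lag\subset T^*M$. Let $\md\subset\Psih$ be
the two-sided ideal of operators whose principal symbols vanish on $\lag$.

\begin{definition}
A point $q\in\lag$ belongs to $\Slag^k(w)$, the set where $w$ has
\emph{Lagrangian regularity of order $k$}, if $q$ has a neighborhood in
$T^*M$ on which
\[
h^{-k}A_1\cdots A_kw=O(1)\quad\text{for all }A_1,\dots,A_k\in\md .
\]
\end{definition}

The set $\Slag^k(w)$ is open in $\lag$. It decreases with $k$, because
$h\,\mathrm{Id}\in\md$, and $\Slag^0(u)=\lag$. In \cite{W1} the $A_i$ are
microsupported near $q$ and the product is estimated in $L^2(M)$. This
gives the same set $\Slag^k(u)$, since cutting off each factor near $q$
does not change the product microlocally near $q$.

Given $G_1,\dots,G_n\in\md$ and a word $\alpha=(\alpha_1,\dots,\alpha_m)$
in $\{1,\dots,n\}$, of length $\abs\alpha=m\ge0$, put
\[
u_\alpha=h^{-m}G_{\alpha_1}\cdots G_{\alpha_m}u .
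\]
We call the $G_j$ \emph{generators at $q\in\lag$} if the differentials
$d\sigma(G_j)$ are independent at $q$.

\begin{proposition}\label{prop:generators}
If the $G_j$ are generators at $q$, then $q\in\Slag^k(u)$ if and only if
$u_\alpha=O(1)$ at $q$ for all $\abs\alpha\le k$.
\end{proposition}

\begin{proof}
Necessity is clear. By Taylor's theorem there is a neighborhood of $q$ on
which every $A\in\md$ is microlocally of the form $\sum C_jG_j+hC_0$, with
$C_j\in\Psih$. In $h^{-k}A_1\cdots A_ku$, expand $A_k$ in this way, merge
the coefficients with $A_{k-1}$, and continue leftwards. The result is
$\sum_{\abs\alpha\le k}C_\alpha u_\alpha$ with $C_\alpha\in\Psih$. This is
$O(1)$ on any smaller neighborhood where the finitely many $u_\alpha$ are.
\end{proof}

The $u_\alpha$ are themselves quasimodes, in the following sense.

\begin{lemma}\label{lem:commute}
Let $k\ge1$, $\norm{Pu}=O(h^{k+1})$ and $q\in\Slag^{k-1}(u)$. Suppose that
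$[P,G_j]\in h^{r+1}\Psih$ microlocally near $q$ for all $j$. Then
\[
Pu_\alpha=O(h^{k+1-\abs\alpha}+h^r)\quad\text{at }q,
\qquad\abs\alpha\le k .
\]
\end{lemma}

\begin{proof}
With $m=\abs\alpha$,
\[
Pu_\alpha=h^{-m}G_{\alpha_1}\cdots G_{\alpha_m}Pu
+\sum_{i=1}^m h^{-m}G_{\alpha_1}\cdots[P,G_{\alpha_i}]\cdots G_{\alpha_m}u .
\]
The first term is $O(h^{k+1-m})$. Each term of the sum has $m-1\le k-1$
factors in $\md$ and one in $h^{r+1}\Psih$, so it is $O(h^r)$ at $q$.
\end{proof}

\begin{theorema}
Let $P\in\Psih$ have real principal symbol $p$, and let
$\lag\subset\{p=0\}$. If $\norm{Pu}=O(h^{k+1})$, then $\Slag^k(u)$ is
invariant under the flow of $H_p$ on $\lag$.
\end{theorema}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. Consider a nonconstant
orbit that meets $\Slag^k(u)$. By induction it lies in $\Slag^{k-1}(u)$.
Let $q$ be any point on it. Choose $n$ defining functions for $\lag$ on a
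hypersurface through $q$ transverse to $H_p$, and extend them to be
constant along the flow. After cutting off and quantizing, they give
generators with $[P,G_j]\in h^2\Psih$ microlocally near $q$. By
Lemma~\ref{lem:commute}, $Pu_\alpha=O(h)$ on a short arc around $q$ for all
$\abs\alpha\le k$. By (PS) and Proposition~\ref{prop:generators},
$\Slag^k(u)$ contains all of this arc or none of it. The orbit is
connected, so it lies in $\Slag^k(u)$.
\end{proof}

\section{Integrable flow}\label{sec:flow}

From now on, as in \cite{W1}, $P$ has real principal symbol $p$ and zero
subprincipal symbol, and $\lag\subset\{p=0\}$ is an invariant torus near
which there are action-angle variables $(I,\theta)$; see \cite{A}. We
normalize them so that $\lag=\{I=0\}$. Thus $p=p(I)$ and
\[
H_p=\omega(I)\cdot\partial_\theta,\qquad\omega=\partial_Ip .
\]
Write $\ombar=\omega(0)$ and $\Omega=\partial_I^2p(0)$. We assume that
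$\lag$ is \emph{rational}, meaning that $\ombar$ is a multiple of an
integer vector. We also assume that it is \emph{isoenergetically
nondegenerate}, meaning that
\begin{equation}\label{eq:nondeg}
\det\begin{pmatrix}\Omega&\ombar\\ \ombar^{\,t}&0\end{pmatrix}\ne0 .
\end{equation}
In particular $\ombar\neq0$.

\begin{definition}
An \emph{annular neighborhood} of an orbit $\rho\subset\lag$ is a set
$V\setminus K$ with $\rho\subset K\subset V$, where $K$ is compact and $V$
is open in $\lag$. An open set $V\subset\lag$ is \emph{small} if
$\ell\cdot d\theta$ is exact on $V$ for every $\ell\in\ombar^\perp$.
\end{definition}

Smallness depends only on $\ombar$. After a unimodular change of angles,
$\lag=S^1\times\TT^{n-1}$ and the orbits are the circles
$S^1\times\{\theta'\}$. Then $S^1\times V'$ is small for every simply
connected open $V'\subset\TT^{n-1}$. So every orbit has small
neighborhoods, and for $n=2$ the complement of an orbit is small.

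The tubes allowed in \cite[\S4]{W1} are those on which certain primitives
of the forms $\ombar_j\,d\theta_i-\ombar_i\,d\theta_j$ are smooth. These
forms span $\{\ell\cdot d\theta:\ell\perp\ombar\}$, so all such tubes are
small in our sense.

\begin{theoremb}
Suppose that $\norm{Pu}=O(h^{k+1})$. Let $V\subset\lag$ be small and let
$K\subset V$ be compact. If $V\setminus K\subset\Slag^k(u)$, then
$V\subset\Slag^k(u)$. In particular, regularity on an annular neighborhood
$V\setminus K$ of an orbit, with $V$ small, implies regularity on that
orbit.

If $n=2$, then $\Slag^k(u)$ is either empty or all of $\lag$.
\end{theoremb}

\begin{example}
For $n\ge3$ it is the filled tube $V$, and not merely $V\setminus K$, that
has to be small. On $\TT^3$ take $P=hD_3+h^2D_1D_2$, with $\lag$ the zero
section, so that \eqref{eq:nondeg} holds. For a bump function $\phi$, the
family $u=\phi(x_1)e^{ix_1/\sqrt h}$ solves $Pu=0$. It is regular to all
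orders off $\supp\phi$, and it is not regular to order one where
$\phi\ne0$. The conclusion therefore fails if $V=\lag$ and $V\setminus K$
is a thin tube off $\supp\phi$. Similar examples appear in
\cite[\S1]{AFM}.
\end{example}

\section{Symbol construction}\label{sec:symbols}

Fix a basis $\ell_1,\dots,\ell_{n-1}$ of $\ombar^\perp$. Fix also a real
cutoff $\chi(I)$, equal to $1$ near $0$ and compactly supported in the
domain of the action variables. Set
\[
g_j=\chi(I)\,\ell_j\cdot\omega(I),\qquad j<n .
\]
Then $g_j$ vanishes on $\lag$ and $H_pg_j=0$. Let $G_j\in\md$ be a
compactly microsupported self-adjoint quantization of $g_j$ with zero
subprincipal symbol, and put $G_n=P$. The commutator expansion of the Weyl
calculus has only odd powers of $h$, so the vanishing of the subprincipal
symbols gives
\begin{equation}\label{eq:third}
[P,G_j]\in h^3\Psih,\qquad P-P^*\in h^2\Psih .
\end{equation}
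The hypothesis on the subprincipal symbol is used only through
\eqref{eq:third}. It could therefore be any real constant, as in \cite{W2}.

Now let $V$ be small, and let $Z\subset V$ be compact and invariant under
the flow. There is a flow-invariant $\psi\in C_c^\infty(V)$ equal to $1$
near $Z$. To construct it, take the indicator function of a thin
neighborhood of $Z$ in the flat metric and mollify it by convolution on
$\lag$. Invariance is preserved because the flow acts by translations.

Let $\gamma_j\in C^\infty(V)$ satisfy $d\gamma_j=\ell_j\cdot d\theta$. For
small $\epsilon>0$ put
\[
a_j=e^{\gamma_j(\theta)}\,\psi(\theta)\,\chi(I/\epsilon).
\]
On $\supp a_j$ we have $H_p\gamma_j=g_j$, and so
\begin{equation}\label{eq:symbol}
H_pa_j=g_ja_j+b_j,\qquad
b_j=e^{\gamma_j(\theta)}\chi(I/\epsilon)\,\omega(I)\cdot\partial_\theta\psi .
\end{equation}
The symbol $b_j$ vanishes on $\lag$, because
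$\ombar\cdot\partial_\theta\psi=0$. As $\epsilon\to0$, the supports of
$a_j$ and $b_j$ shrink to the compact sets $\supp\psi\subset V$ and
$\supp d\psi\subset V\setminus Z$, respectively.

\section{Nondegeneracy}

\begin{lemma}\label{lem:nondeg}
The operators $G_1,\dots,G_n$ are generators at every point of $\lag$.
\end{lemma}

\begin{proof}
On $\lag$ we have $dg_j=(\Omega\ell_j)\cdot dI$ and $dp=\ombar\cdot dI$. A
linear relation among these reads $\Omega\ell+s\ombar=0$, with
$\ell\in\ombar^\perp$ and $s\in\RR$. Then $(\ell,s)$ lies in the kernel of
the matrix in \eqref{eq:nondeg}, so $\ell=0$ and $s=0$.
\end{proof}

\section{Proof of Theorem B}\label{sec:proof}

The statement for $n=2$ follows from the general one. Indeed, if
$\Slag^k(u)$ is nonempty, it contains an orbit $\rho'$ by Theorem~A, and we
take $V=\lag\setminus\rho'$ and $K=\lag\setminus\Slag^k(u)$.

We prove the general statement by induction on $k$. The case $k=0$ is
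trivial, so let $k\ge1$ and assume that $V\subset\Slag^{k-1}(u)$. The set
\[
Z=V\setminus\Slag^k(u)=K\setminus\Slag^k(u)
\]
is compact. It is also invariant. For by Theorem~A an orbit through a point
of $Z$ avoids $\Slag^k(u)$, so it meets the open set $V$ and the closed set
$Z$ in the same points. Being connected, it lies in $Z$.

Fix a word $\alpha$ of length $k-1$ and put $w=u_\alpha$. The inductive
hypothesis, Lemma~\ref{lem:commute} with $r=2$, and the definition of $Z$
give, in that order,
\begin{equation}\label{eq:w}
w=O(1)\ \text{on }V,\qquad Pw=O(h^2)\ \text{on }V,\qquad
V\setminus Z\subset\Slag^1(w).
\end{equation}
It suffices to show that
\begin{equation}\label{eq:goal}
G_jw=O(h)\quad\text{on }Z,\qquad j=1,\dots,n .
\end{equation}
Indeed, as $\alpha$ is arbitrary, Proposition~\ref{prop:generators} and
Lemma~\ref{lem:nondeg} then give $Z\subset\Slag^k(u)$, which means that $Z$
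is empty.

For $G_n=P$, \eqref{eq:goal} is contained in \eqref{eq:w}. Fix $j<n$ and
drop it from the notation. Let $A$ and $B\in\md$ quantize the symbols $a$
and $b$ of \S\ref{sec:symbols}, with $\WF'A\subset\supp a$ and
$\WF'B\subset\supp b$. Choose $\epsilon$ so small that the first two bounds
in \eqref{eq:w} hold on $\supp a$, and that $\supp b$ is covered by the
neighborhoods in the definition of $\Slag^1(w)$. Then
\[
\norm{Aw}=O(1),\qquad\norm{APw}=O(h^2),\qquad\norm{Bw}=O(h).
\]
By \eqref{eq:symbol}, $ih^{-1}[P,A]=GA+B+hR$, where $R\in\Psih$ is
microsupported in $\supp a$. Hence $z=Aw$ satisfies
\begin{equation}\label{eq:conj}
(P+ihG)z=APw-ihBw-ih^2Rw=O(h^2)\quad\text{in }L^2 .
\end{equation}
By \eqref{eq:third}, the symmetric operator $P_0=(P+P^*)/2$ also satisfies
$(P_0+ihG)z=O(h^2)$ and $[P_0,G]\in h^3\Psih$. Expand the square:
\[
\norm{(P_0+ihG)z}^2
=\norm{P_0z}^2+h^2\norm{Gz}^2+ih\langle[P_0,G]z,z\rangle .
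\]
The left side and the last term are both $O(h^4)$, so $\norm{Gz}=O(h)$.
Therefore
\[
AGw=Gz+[A,G]w=O(h)\quad\text{in }L^2 .
\]
On $Z$ we have $a=e^\gamma>0$, so $A$ is elliptic there, and
\eqref{eq:goal} follows.\qed

\end{document}
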